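\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bo}{{\beth_\omega}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}

\title{The Dimension Needed for Monochromatic Infinite Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leader and Russell proved that every finite colouring of the rational vector space of dimension $\bo$ has an infinite monochromatic sumset $X+X$, and left open whether dimension $\aleph_\omega$ is enough without GCH. We show that it need not be. Indeed, it is consistent that the continuum is as large as we please and that the dimensions with this property are exactly those from $\bo$ onwards. On the positive side, we show that $\bo$ may be replaced by the least J\'onsson cardinal whenever that is smaller.
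\end{abstract}

\section{Introduction}

Call a colouring \emph{bad} if there is no infinite set $X$ for which $X+X=\{x+y:x,y\in X\}$ is monochromatic. Hindman \cite{h} found a bad 3-colouring of the naturals, and a recent preprint of Huang, Lian, Shao, Xiao, Xu and Zhang \cite{ow} settles Owings' problem by showing that there is no bad 2-colouring.

How large must a rational vector space be before it has no bad finite colouring at all? Let us call a cardinal $\kappa$ \emph{good} if the space of dimension $\kappa$ has none. Hindman, Leader and Strauss \cite{hls} proved that no cardinal below $\aleph_\omega$ is good, using $144\cdot2^n$ colours in dimension $\aleph_n$. Leader and Russell \cite{lr} proved that $\bo$ is good. Under GCH these two results meet, and Leader and Russell left open whether $\aleph_\omega$ is good in general.

Later work showed that good cardinals can lie well below $\bo$. Starting from a large cardinal, Komj\'ath, Leader, Russell, Shelah, Soukup and Vidny\'anszky \cite{six} obtained a model in which $2^{\aleph_0}$ is good. Zhang \cite{z} removed the large cardinal: if $\aleph_\omega$ Cohen reals are added to a model of GCH then $\aleph_\omega$ stays good. As far as we know, no bad finite colouring has been found, in any model, in dimension $\aleph_\omega$ or above.

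We shall show that the threshold can nevertheless be exactly $\bo$, with the continuum equal to any prescribed regular uncountable cardinal. In our model the reals have a bad colouring with 216 colours, however many reals there are. In particular, the statement that $\aleph_\omega$ is good is independent of ZFC. No large cardinals are needed.

We also prove, in ZFC, that every J\'onsson cardinal is good. One consequence is that the reals have no bad finite colouring if Lebesgue measure extends to a countably additive measure on all sets of reals.

Throughout, $\Q^\kappa$ is the rational vector space with basis $e_\alpha$ ($\alpha<\kappa$). The coefficient of $e_\alpha$ in $z$ is $z(\alpha)$, and $\supp z$ is the finite set of $\alpha$ with $z(\alpha)\ne0$. For distinct binary sequences $s$ and $t$ of the same length, $\Delta(s,t)$ is the first place at which they differ. For background on forcing, see \cite{j}.

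\section{Main Result}

The sumsets found in \cite{lr} come from vectors $x_i$ that have a fixed part and a moving part. To pass from $x_i+x_j$ to $2x_j$, one merges the moving coordinates in pairs. A colouring that is shown only the vector $x_i+x_j$ cannot tell how many pairs ought to be merged. Our plan is to narrow this number down to three possibilities, after which a greedy colouring will separate $x_i+x_j$ from $2x_j$.

The following notion is what makes this possible. Let $T:[\lambda]^2\to\omega$. A \emph{bounded triple} for $T$ consists of three disjoint infinite sets $A,B,C\subset\lambda$ such that
\begin{itemize}
\item $T$ is bounded on the pairs that meet two of $A$, $B$, $C$; and
\item for each $\alpha\in A\cup B\cup C$, the function $T$ is bounded on the pairs from $A\cup B\cup C$ that contain $\alpha$.
\end{itemize}
(This is a relative of the polarized partition relations studied in \cite[Section~9.3]{t}.)

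The proof has three stages. In Lemma \ref{colour} we turn a function with no bounded triple into a bad colouring. In Lemma \ref{triple}, which contains the main idea, we obtain such a function from Kurepa trees of a special kind. In Lemma \ref{trees} we add the trees. The general scheme of a highly closed forcing followed by a ccc one is familiar from, for example, \cite{b} and \cite{ks}.

We begin with the colouring. Of its five components, the first three are adapted from \cite{hls}.

\begin{lemma}\label{colour}
Let $\lambda\leqslant2^{\aleph_0}$ be infinite, and suppose that $T:[\lambda]^2\to\omega$ has no bounded triple. Then $\Q^\lambda$ has a bad $216$-colouring.
\end{lemma}

\begin{proof}
Fix distinct $r_\alpha\in2^\omega$ ($\alpha<\lambda$), and write $\Delta(\alpha,\beta)$ for $\Delta(r_\alpha,r_\beta)$. Given $z\in\Q^\lambda$, remove pairs $P_1(z),P_2(z),\ldots$ from $\supp z$ for as long as possible, always taking a remaining pair with the largest value of $\Delta$. Ties are broken by a fixed well-ordering of $[\lambda]^2$. Let $S_l(z)$ be what is left after $l$ pairs have been removed. Let $z^{(l)}$ be the vector obtained from $z$ by replacing $e_\alpha$ with $e_{\alpha'}$ for each of these $l$ pairs $\alpha<\alpha'$.

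We say that $l$ is a \emph{cut} for $z$ if $T\leqslant\Delta(P_l(z))$ on all pairs from $S_l(z)$. We say that $l$ is \emph{balanced} if, writing $P_l(z)=\{\alpha,\alpha'\}$, we have $T(\alpha,\beta)=T(\alpha',\beta)$ for all $\beta\in S_l(z)$. The \emph{candidates} for $z$ are the least cut and the first two balanced indices greater than it, or as many of these as exist.

Let $v$ be the 2-adic valuation and let $\|z\|=\sum_\alpha|z(\alpha)|$. For each odd prime $p$, fix a 3-colouring $\psi_p$ of the non-zero residues mod $p$ with $\psi_p(2u)\ne\psi_p(u)$ for all $u$. We define five colourings, giving colour 0 wherever a definition does not apply.
\begin{itemize}
\item $\chi_1(z)=\lfloor\frac32\log_2\|z\|\rfloor$ mod 3.
\item $\chi_2(z)=\min_\alpha v(z(\alpha))$ mod 2.
\item $\chi_3(z)=\psi_p(p^dz(\alpha)\bmod p)$, where $p^d$ is the largest odd prime power dividing the denominator of a coefficient of $z$, and $\alpha$ is the first place where it does so.
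\item $\chi_4(z)=v(z(\alpha))+v(z(\alpha'))$ mod 3, where $P_1(z)=\{\alpha,\alpha'\}$.
\item $\chi_5(z)$ is the least element of $\{0,1,2,3\}$ that differs from $\chi_5(z^{(l)})$ for every candidate $l$.
\end{itemize}
The last definition is a recursion on $|\supp z|$. The product of the five colourings has $3\cdot2\cdot3\cdot3\cdot4=216$ colours. Suppose that $X+X$ is monochromatic for it, where $X=\{x_0,x_1,\ldots\}$ and the $x_j$ are distinct and non-zero. We shall pass to subsequences freely.

If $\|x_j\|\to\infty$ then $\|2x_j\|/\|x_0+x_j\|\to2$, so that $\chi_1$ separates $2x_j$ from $x_0+x_j$ for large $j$. If the least valuation of a coefficient of $x_j$ is smaller than that for $x_0$, then $\chi_2$ separates them. If the prime power $p^d$ belonging to $x_j$ exceeds every denominator in $x_0$, then $x_0+x_j$ and $2x_j$ yield the same $p^d$ and $\alpha$, with residues $u$ and $2u$ for some $u$, and $\chi_3$ separates them. Hence the norms and the denominators of the $x_j$ are bounded. It follows that the supports have bounded size and that only finitely many coefficients occur. So we may assume that
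$$x_j=w+\sum_{l=1}^mq_le_{\alpha^l_j},$$
where $m\geqslant1$, the $q_l$ are non-zero, and the $\alpha^l_j$ are distinct, lie outside $\supp w$, and increase with $j$ for each $l$.

We may also assume that $r_{\alpha^l_j}$ converges to some $s_l\in2^\omega$ as $j\to\infty$, and that no $r_{\alpha^l_j}$ is one of $s_1,\ldots,s_m$. We claim that $s_1,\ldots,s_m$ and the $r_\beta$ ($\beta\in\supp w$) are all distinct. If not, then $\Delta(P_1(x_j))\to\infty$. On the other hand, $\Delta$ is bounded, independently of $j$, on those pairs from $\supp(x_0+x_j)$ that contain some $\alpha^l_0$. Thus for large $j$ we have $P_1(x_0+x_j)=P_1(2x_j)$, and this pair is not contained in $\supp w$. On going from $x_0+x_j$ to $2x_j$, its coefficients outside $\supp w$ double and any other is unchanged. So $\chi_4$ changes, and this proves the claim.

Choose $n$ so large that the sequences in the claim have distinct restrictions to $n$, and that $T\leqslant n$ on the pairs from $\supp w$. We may assume that $n^l_j=\Delta(r_{\alpha^l_j},s_l)$ is at least $n$ and strictly increasing in $j$. For $i<j$ we then have $\Delta(\alpha^l_i,\alpha^l_j)=n^l_i$, while every other pair from $\supp(x_i+x_j)$ has $\Delta<n$. By Ramsey's theorem, and after relabelling, we may therefore assume that
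$$P_l(x_i+x_j)=\{\alpha^l_i,\alpha^l_j\}\qquad(1\leqslant l\leqslant m,\ i<j),$$
and that which of $1,\ldots,m$ are cuts, and which are balanced, does not depend on $i$ and $j$.

Now $(x_i+x_j)^{(m)}=2x_j$, so the definition of $\chi_5$ tells us that $m$ is not a candidate. But $m$ is a cut, as $S_m(x_i+x_j)=\supp w$. So the least cut is some $h<m$, and for all $i<j$ we have
\begin{equation}\label{cut}
T\leqslant n^h_i\ \text{ on all pairs from }\ \supp w\cup\{\alpha^l_i,\alpha^l_j:h<l\leqslant m\}.
\end{equation}
Taking $i=0$, we see that the list $(T(\alpha^m_j,\beta):\beta\in\supp w)$ takes only finitely many values as $j$ varies. It takes some value twice, and so $m$ is balanced. Since $m$ is not a candidate, there must be balanced indices $h<l_1<l_2<l_3=m$.

Consider the three sets $\{\alpha^l_j:j<\omega\}$ for $l=l_1,l_2,l_3$. If $l<l'$ are two of these indices then, for all $i$ and $j$,
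$$T(\alpha^l_i,\alpha^{l'}_j)=T(\alpha^l_j,\alpha^{l'}_j)\leqslant n^h_0,$$
because $l$ is balanced and by (\ref{cut}). Also, (\ref{cut}) gives $T(\alpha^l_i,\alpha^l_j)\leqslant n^h_i$ for all $j>i$. So the three sets form a bounded triple, a contradiction.
\end{proof}

We turn to the second stage. A \emph{marking} of a set $L\subset2^\gamma$ assigns to each $s\in L$ a finite set $K(s)\subset\gamma$ in such a way that
$$\Delta(s,t)\in K(s)\cup K(t)\quad\text{for all distinct }s,t\in L.$$
For $\mu$ regular and uncountable, a \emph{$(\mu,\lambda)$-family} is a sequence of distinct $f_\alpha\in2^\mu$ ($\alpha<\lambda$) such that each \emph{level} $\{f_\alpha\res\gamma:\alpha<\lambda\}$, for $\gamma<\mu$, has size less than $\mu$ and has a marking.

Here is the reason for working with three sets. One of them will be used to select high levels of such a family. The markings of these levels then measure how far along each of the other two sets we have gone. So we can tell which of those two is ahead, and we shall choose $T$ to make that impossible in a bounded triple. The forcing that adds $T$ is similar in spirit to those of \cite{s}.

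\begin{lemma}\label{triple}
Let $\lambda$ be an uncountable cardinal, and suppose that there is a $(\mu,\lambda)$-family for every regular uncountable $\mu\leqslant\lambda$. Then some ccc forcing of size $\lambda$ makes $2^{\aleph_0}\geqslant\lambda$ and adds a function $T:[\lambda]^2\to\omega$ with no bounded triple.
\end{lemma}

\begin{proof}
In the ground model, let $H=(H(\theta),\in,<^*,\lambda)$, where $\theta$ is a large regular cardinal and $<^*$ is a well-ordering of $H(\theta)$. List as $G_0,G_1,\ldots$ all functions $\lambda^d\to\omega$, for $2\leqslant d<\omega$, that are definable in $H$ without parameters.

A condition consists of a finite set $D\subset\lambda$, a height $n<\omega$, distinct strings $r_\alpha\in2^n$ ($\alpha\in D$) and a function $T:[D]^2\to\{0,\ldots,n\}$, subject to one requirement. Call a tuple \emph{$m$-small} if its entries are distinct and $T\leqslant m$ on all pairs of them. For all $h\leqslant m\leqslant n$, we require:
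\begin{itemize}
\item[($*$)] if $u$ and $u'$ are $m$-small tuples in the domain of $G_h$, and $r_{u_i}\res m=r_{u'_i}\res m$ for each $i$, then $G_h(u)=G_h(u')$.
\end{itemize}
Conditions are ordered by extension of all the data. Note that ($*$) is automatic for $m=n$, since then $u=u'$.

We can raise the height by appending 0 to every string. At the same time we can add any new point, giving it a string ending in 1 and setting $T=n+1$ on all new pairs: for $m\leqslant n$, it belongs to no $m$-small tuple of length at least 2. Hence the forcing adds distinct $r_\alpha\in2^\omega$ ($\alpha<\lambda$) and $T:[\lambda]^2\to\omega$ satisfying ($*$) for all $h\leqslant m<\omega$.

By the $\Delta$-system lemma, any uncountable set of conditions contains two, with the same height $n$ and with domains $D$ and $D'$, for which some bijection $D\to D'$ fixes $D\cap D'$ pointwise and preserves the strings, $T$, and $G_0,\ldots,G_n$. Append 0 to the strings on $D$ and 1 to those on $D'\setminus D$, and set $T=n+1$ on all new pairs. For $m\leqslant n$, every $m$-small tuple lies within $D$ or within $D'$, so ($*$) follows by using the bijection to move tuples into $D$. Thus the forcing is ccc.

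Suppose that, in the extension, $T$ has a bounded triple. From its three sets choose sequences $(a_i)$, $(b_j)$, $(c_k)$ of distinct points, along each of which the reals $r_\alpha$ converge. Let $N$ be the set of elements of $H$ that are definable in $H$ from finitely many of these points. Thanks to the well-ordering, $N$ is an elementary substructure of $H$. We first show that, for every $F:\lambda^3\to\omega$ in $N$,
\begin{equation}\label{const}
F(a_i,b_j,c_k)\text{ is constant for all sufficiently large }i,j,k.
\end{equation}
Indeed, $F=G_h(u,\cdot,\cdot,\cdot)$ for some $h$ and some tuple $u$ of distinct points from our sequences. As the triple is bounded, there is an $m\geqslant h$ such that $(u,a_i,b_j,c_k)$ is $m$-small for all large $i,j,k$. The first $m$ digits of the corresponding reals are eventually constant, and so ($*$) gives (\ref{const}).

Let $\mu$ be the least ordinal in $N$ such that some $g:\lambda\to\mu$ in $N$ takes infinitely many values on one of the three sequences. The identity map shows that $\mu\leqslant\lambda$. Fix such a $g$; by symmetry, we may assume that the sequence is $(a_i)$. We observe that
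\begin{equation}\label{small}
\begin{gathered}
\text{any function in $N$ with domain $\lambda$ and fewer than $\mu$ values}\\
\text{is eventually constant on each of the three sequences.}
\end{gathered}
\end{equation}
For, by the minimality of $\mu$, it takes only finitely many values on each sequence. These values lie in $N$, so we may apply (\ref{const}) to the indicator functions of their preimages.

By (\ref{small}), $\mu$ is a cardinal, and by (\ref{const}) it is uncountable. Applying (\ref{small}) to $\min(g,\eta+1)$, we find that
\begin{equation}\label{high}
\text{for each $\eta\in N\cap\mu$, we have $g(a_i)>\eta$ for all large $i$.}
\end{equation}
Moreover, $\mu$ is regular. Otherwise $N$ contains a cofinal sequence in $\mu$ of length less than $\mu$, and by (\ref{small}) its first term above $g(a_i)$ is eventually constant, contrary to (\ref{high}).

So $N$ contains a $(\mu,\lambda)$-family $(f_\alpha)$, together with a sequence of markings of its levels. Let $K(\alpha,\beta)$ be the finite set assigned to $f_\beta\res g(\alpha)$ by the marking of level $g(\alpha)$. We claim that there is a function $\xi:\lambda^2\to\mu$ in $N$ such that
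\begin{itemize}
\item[(i)] for each $\eta\in N\cap\mu$, we have $\xi(a_i,b_j)>\eta$ for all large $i,j$; and
\item[(ii)] for infinitely many $j$, the sequence $(\xi(a_i,b_j))_{i<\omega}$ takes some value infinitely often.
\end{itemize}

To see this, let $\eta_j=\Delta(f_{b_j},f_{b_{j+1}})$, which lies in $N\cap\mu$. For each $\eta\in N\cap\mu$, (\ref{small}) shows that $f_{b_j}\res(\eta+1)$ is eventually constant, and so $\eta_j>\eta$ for all large $j$. For fixed $j$ and all large $i$ we have $g(a_i)>\eta_j$, and hence
$$\eta_j\in K(a_i,b_j)\cup K(a_i,b_{j+1}).$$
By (\ref{const}), the size of $K(a_i,b_j)$ is constant for large $i,j$. So there is one number $s$ for which infinitely many $j$ have the following property: for some $j'\in\{j,j+1\}$, the $s$th element of $K(a_i,b_{j'})$ is $\eta_j$ for infinitely many $i$. Let $\xi(\alpha,\beta)$ be the $s$th element of $K(\alpha,\beta)$, or 0 if there is none. Then (ii) holds. The inequality in (i) holds for some arbitrarily large $i$ and $j$, and so, by (\ref{const}), for all large $i$ and $j$. This proves the claim.

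In the same way we obtain $\zeta\in N$ satisfying (i) and (ii) with $(c_k)$ in place of $(b_j)$. Take $j$ as in (ii), as large as we like, and let $\eta\in N\cap\mu$ be the repeated value. By (i) for $\zeta$, there are arbitrarily large $i$ and $k$ with $\xi(a_i,b_j)=\eta<\zeta(a_i,c_k)$. So the inequality
$$\xi(a_i,b_j)<\zeta(a_i,c_k)$$
holds for some arbitrarily large $i,j,k$. By symmetry, so does the reverse inequality. This contradicts (\ref{const}).
\end{proof}

It remains to add the families. We use the usual forcing for a Kurepa tree, restricted to conditions whose top level has a marking. It is important that the marking itself is not part of the condition.

\begin{lemma}\label{trees}
Assume GCH, and let $\lambda$ be regular and uncountable. Then there is a forcing of size $\lambda$ that preserves cofinalities, adds no countable sequences of ordinals, and adds a $(\mu,\lambda)$-family for every regular uncountable $\mu\leqslant\lambda$.
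\end{lemma}

\begin{proof}
For each such $\mu$ we define a forcing $\PP_\mu$. A condition $p$ consists of an ordinal $\gamma_p<\mu$, a non-empty set $D_p\subset\lambda$ of size less than $\mu$, and distinct $p_\alpha\in2^{\gamma_p}$ ($\alpha\in D_p$) such that $L_p=\{p_\alpha:\alpha\in D_p\}$ has a marking. We put $q\leqslant p$ if $\gamma_q\geqslant\gamma_p$, $D_q\supset D_p$, and
$$q_\alpha\res\gamma_p=p_\alpha\quad(\alpha\in D_p),\qquad q_\alpha\res\gamma_p\in L_p\quad(\alpha\in D_q).$$
We regard a marking of $L_p$ as a function on $D_p$.

If $L\subset2^\gamma$ has a marking then so does any set of one-digit extensions of members of $L$: just add $\gamma$ to each finite set. So we may add any new index to a condition, by splitting one of its sequences at the top. We may also increase $\gamma_p$ as much as we wish below $\mu$, by padding with zeros. Thus a generic filter gives distinct $f_\alpha\in2^\mu$ ($\alpha<\lambda$) whose level $\gamma_p$ is $L_p$ for each $p$ in the filter. A marking of one level gives a marking of any lower level $\gamma$, by choosing an extension of each sequence and intersecting its finite set with $\gamma$. So we obtain a $(\mu,\lambda)$-family, provided that cofinalities are preserved.

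The key point is that if $q\leqslant p$ then \emph{every} marking $K$ of $L_p$ extends to a marking of $L_q$. Indeed, let $K'$ be any marking of $L_q$. For $\alpha\in D_q$, let $\alpha^-\in D_p$ be given by $q_\alpha\res\gamma_p=p_{\alpha^-}$, and for $\alpha\notin D_p$ set
$$K(\alpha)=K(\alpha^-)\cup K'(\alpha)\cup\{\Delta(q_\alpha,q_{\alpha^-})\}.$$
The first term deals with pairs $\alpha,\beta$ such that $\alpha^-\ne\beta^-$, the second with pairs of new indices, and the third with the only remaining pairs, those of the form $\alpha,\alpha^-$.

Call a decreasing sequence of conditions \emph{continuous} if each term with limit index is the union of the earlier terms. Along such a sequence we can choose markings that extend one another, taking unions at limits. Hence the union of a continuous sequence of length less than $\mu$ is again a condition, and it lies below every term.

Let $\PP$ be the Easton product of the $\PP_\mu$; that is, we allow those supports $E$ for which $|E\cap\nu|<\nu$ for every regular $\nu$. By GCH, $|\PP|=\lambda$. We now follow Easton's argument (see \cite[Chapter~15]{j}). Fix a regular $\kappa\leqslant\lambda$, and write $\PP=\PP^-\times\PP^+$, where $\PP^-$ uses the coordinates $\mu\leqslant\kappa$ and $\PP^+$ uses the rest. In $\PP^+$, the coordinatewise union of a continuous sequence of length less than $\kappa^+$ is a condition.

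We check that $\PP^-$ has the $\kappa^+$-chain condition. If $\kappa=\omega$ then $\PP^-$ is trivial. Otherwise, each condition mentions fewer than $\kappa$ indices $\alpha<\lambda$ in all. Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma and a count of isomorphism types show that among any $\kappa^+$ conditions there are two, $p$ and $q$, with the same support and heights, such that a bijection of their indices fixing the common ones carries $p$ to $q$. In each coordinate $\mu$ of the support we then have $L_{p(\mu)}=L_{q(\mu)}$. Appending 0 to the sequences indexed by $D_{p(\mu)}$, and 1 to those indexed by $D_{q(\mu)}\setminus D_{p(\mu)}$, gives a common extension.

Now let $\dot F$ name a function from $\kappa$ to the ordinals. Starting from any $q_0\in\PP^+$, we build a continuous sequence $(q_\rho)$ in $\PP^+$, together with antichains $A_\iota\subset\PP^-$ ($\iota<\kappa$) that are initially empty. If at stage $\rho$ some $A_\iota$ is not maximal, take $p$ incompatible with all of its members, extend $(p,q_\rho)$ to a condition $(p',q_{\rho+1})$ deciding $\dot F(\iota)$, and put $p'$ into $A_\iota$. By the chain condition, this stops before stage $\kappa^+$. The last $q_\rho$ forces the range of $\dot F$ into a ground model set of size at most $\kappa$.

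So no regular cardinal above $\kappa$ acquires cofinality $\kappa$. As this holds for all regular $\kappa\leqslant\lambda=|\PP|$, cofinalities are preserved. Finally, when $\kappa=\omega$ the last $q_\rho$ decides all of $\dot F$, so no countable sequences of ordinals are added.
\end{proof}

To put the stages together, we need two known results. The first is the theorem of Leader and Russell \cite{lr} that $\bo$ is good. The second is the stepping-up lemma of Hindman, Leader and Strauss \cite[Lemma~2.7]{hls}, which implies that if $\kappa$ is infinite and $\Q^\kappa$ has a bad $k$-colouring then $\Q^{\kappa^+}$ has a bad $2k$-colouring.

\begin{theorem}\label{main}
Assume GCH, and let $\lambda$ be a regular uncountable cardinal. Then there is a cofinality-preserving forcing extension in which $2^{\aleph_0}=\lambda$, the reals have a bad $216$-colouring, and a cardinal $\kappa$ is good if and only if $\kappa\geqslant\bo$.
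\end{theorem}

\begin{proof}
Force as in Lemma \ref{trees}, and then as in Lemma \ref{triple}. After the first step we still have $\lambda^{\aleph_0}=\lambda$. The second step is ccc and of size $\lambda$, so in the final model $2^{\aleph_0}=\lambda$. By Lemma \ref{colour}, the space $\Q^\lambda\cong\R$ has a bad 216-colouring.

Both forcings have size $\lambda$, so we still have $2^\nu=\nu^+$ for all $\nu\geqslant\lambda$. Hence $\bo$ is the supremum of $\lambda,\lambda^+,\lambda^{++},\ldots\,$. By the stepping-up lemma none of these cardinals is good, while $\bo$ is good. Since any cardinal above a good one is good, the result follows.
\end{proof}

For example, taking $\lambda=\aleph_{\omega+1}$ gives a model in which $\Q^{\aleph_\omega}$ has a bad 216-colouring and the least good cardinal is $\aleph_{\omega+\omega}$. Zhang's model also has $2^{\aleph_0}=\aleph_{\omega+1}$, so the size of the continuum does not determine whether the reals have a bad finite colouring.

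\section{Extensions}

Theorem \ref{main} shows that size alone will not make a cardinal below the continuum good. Is there a natural combinatorial property that will?

Recall that an infinite cardinal $\kappa$ is \emph{J\'onsson} if, given countably many finitary functions on $\kappa$, there is a proper subset of $\kappa$ of size $\kappa$ that is closed under all of them. We shall use this property in place of the Erd\H os-Rado theorem to find $k$ coordinates, each of which can be imitated over any finite set drawn from the other coordinates and the earlier imitations. The way in which such coordinates yield a sumset comes from \cite{lr}, as refined in \cite{six} and \cite{z}.

\begin{theorem}\label{jonsson}
Every J\'onsson cardinal is good. Thus, if there is a J\'onsson cardinal, the minimum of $\bo$ and the least J\'onsson cardinal is good.
\end{theorem}

\begin{proof}
It is enough to deal with the least J\'onsson cardinal $\kappa$, which is uncountable. We begin with the known fact (compare \cite{tr}) that the proper closed subset may be required to contain any given set of size less than $\kappa$.

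We may take this set to be an infinite cardinal $\nu<\kappa$. Enlarge the given family $\mathcal F$ by adding functions witnessing that $\nu$ is not J\'onsson, a binary function whose section at each $\alpha<\nu^+$ injects $\alpha$ into $\nu$, and, for each term $t(u,u')$ built from $\mathcal F$, the function
$$u\mapsto\sup\bigl(\{t(u,u'):u'\text{ a tuple from }\nu\}\cap\nu^+\bigr).$$
Let $M$ be a proper closed subset of size $\kappa$. If $\nu\subset M$ we are done. If not, then $|M\cap\nu|<\nu$, and so $|M\cap\alpha|<\nu$ for each $\alpha\in M\cap\nu^+$. Thus $M\cap\nu^+$ is bounded in $\nu^+$. The closure of $M\cup\nu$ under $\mathcal F$ then also meets $\nu^+$ in a bounded set, and so is the subset we want.

Now let $c$ be a $k$-colouring of $\Q^\kappa$. For finite $F\subset\kappa$ and $\alpha\notin F$, the \emph{type} of $\alpha$ over $F$ is the list of colours $c(z+qe_\alpha)$, where $q\in\{1,2\}$ and $z$ runs over the vectors supported in $F$ with coefficients in $\{0,1,2\}$. Identifying $F$ with $|F|$ in increasing order, we have only countably many types altogether.

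We choose sets $\kappa=M_0\supsetneq M_1\supsetneq\cdots\supsetneq M_k$ of size $\kappa$, writing $\tau_l$ for the least element of $M_{l-1}\setminus M_l$. By the fact above, we may arrange that $M_l\supset M_{l-1}\cap\tau_{l-1}$ when $l>1$, and that $M_l$ has the following closure property: for each finite $F\subset M_l\cup\{\tau_1,\ldots,\tau_{l-1}\}$, and each type over $F$ that occurs in $M_{l-1}\setminus F$, the least element of $M_{l-1}\setminus F$ with that type lies in $M_l$.

Then $\tau_1<\cdots<\tau_k$, none of these lies in $M_k$, and $M_l\cap\tau_l\subset M_k$ for each $l$. Suppose that $F$ is a finite subset of $M_k\cup\{\tau_m:m\ne l\}$. Since $\tau_m\in M_l$ for $m>l$, the closure property applies to $F$. So the least element of $M_{l-1}\setminus F$ with the same type as $\tau_l$ over $F$ lies in $M_l$. It is therefore less than $\tau_l$, and so lies in $M_k$.

Hence we may choose distinct points $\beta^1_0,\ldots,\beta^k_0,\beta^1_1,\ldots,\beta^k_1,\ldots$ of $M_k$, in this order, so that $\beta^l_i$ has the same type as $\tau_l$ over the set consisting of the earlier points and the $\tau_m$ with $m\ne l$. For $0\leqslant a\leqslant k$, consider the vectors
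\begin{equation}\label{vec}
\sum_{l\leqslant a}\bigl(e_{\beta^l_{i_l}}+e_{\tau_l}\bigr)+2\sum_{l>a}e_{\tau_l}\qquad(i_1<\cdots<i_a).
\end{equation}
By Ramsey's theorem, after passing to an infinite set of subscripts and renumbering, we may assume that their colour $c_a$ depends only on $a$. There are only $k$ colours, so $c_a=c_b$ for some $a<b$. For $i\geqslant1$, put
$$x_i=\frac12\sum_{l\leqslant a}\bigl(e_{\beta^l_l}+e_{\tau_l}\bigr)+\sum_{a<l\leqslant b}e_{\beta^l_{ki+l}}+\sum_{l>b}e_{\tau_l}.$$
Given $i\leqslant j$, take $x_i+x_j$ and replace $\beta^l_{kj+l}$ by $\tau_l$ for $l=b,b-1,\ldots,a+1$ in turn. At each step the point replaced is the latest of the $\beta$'s in the support, and $\tau_l$ is not yet in the support, so the colour does not change. We finish with a vector of the form (\ref{vec}), for $a$ if $i=j$ and for $b$ if $i<j$. So all the sums $x_i+x_j$ have the same colour.
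\end{proof}

If Lebesgue measure extends to a countably additive measure on all sets of reals, then there is a real-valued measurable cardinal that is at most $2^{\aleph_0}$, and every real-valued measurable cardinal is J\'onsson (see \cite[Chapters~10 and~22]{j}). In that case Theorem \ref{jonsson} shows that every finite colouring of $\R$ has an infinite monochromatic sumset.

We end with two questions. First, how far can the number 216 in Theorem \ref{main} be reduced? It cannot be reduced to 2, by \cite{z}. Secondly, in our model $\bo$ is the $\omega$th successor of $2^{\aleph_0}$. Is this successor always good, even when it is smaller than $\bo$? In particular, our methods do not decide whether CH alone implies that $\aleph_\omega$ is good.

\begin{thebibliography}{99}

\bibitem{b}
Baumgartner, J.~E., Almost-disjoint sets, the dense set problem and the partition calculus, {\it Ann. Math. Logic} {\bf9} (1976), 401--439.
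\bibitem{h}
Hindman, N., Partitions and sums of integers with repetition, {\it J. Comb. Theory (A)} {\bf27} (1979), 19--32.
\bibitem{hls}
Hindman, N., Leader, I., and Strauss, D., Pairwise sums in colourings of the reals, {\it Abh. Math. Semin. Univ. Hambg.} {\bf87} (2017), 275--287; arXiv:1505.02500.
\bibitem{ow}
Huang, W., Lian, Z., Shao, S., Xiao, R., Xu, L., and Zhang, S., An affirmative answer to Owings's sumset question, arXiv:2607.17333.
\bibitem{j}
Jech, T., {\it Set Theory}, third millennium edition, Springer, 2003.
\bibitem{six}
Komj\'ath, P., Leader, I., Russell, P.~A., Shelah, S., Soukup, D.~T., and Vidny\'anszky, Z., Infinite monochromatic sumsets for colourings of the reals, {\it Proc. Amer. Math. Soc.} {\bf147} (2019), 2673--2684.
\bibitem{ks}
Komj\'ath, P., and Shelah, S., Two consistency results on set mappings, {\it J. Symbolic Logic} {\bf65} (2000), 333--338.
\bibitem{lr}
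Leader, I., and Russell, P.~A., Monochromatic infinite sumsets, {\it New York J. Math.} {\bf26} (2020), 467--472.
\bibitem{s}
Shelah, S., Borel sets with large squares, {\it Fund. Math.} {\bf159} (1999), 1--50.
\bibitem{t}
Todorcevic, S., {\it Walks on Ordinals and Their Characteristics}, Birkh\"auser, 2007.
\bibitem{tr}
Tryba, J., On J\'onsson cardinals with uncountable cofinality, {\it Israel J. Math.} {\bf49} (1984), 315--324.
\bibitem{z}
Zhang, J., Monochromatic sumset without large cardinals, {\it Fund. Math.} {\bf250} (2020), 243--252.

\end{thebibliography}
\end{document}
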